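\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Smoothed conditioning of the Sylvester and Lyapunov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sensitivity of the Sylvester equation $XZ-ZY=W$ is measured by the separation of $X$ and $Y$, the least singular value of the map $Z\mapsto XZ-ZY$. For non-normal matrices it can be exponentially smaller than the distance between the two spectra. We prove that when arbitrary $n\times n$ contractions are perturbed by independent complex Gaussian matrices of size $\sigma$, their separation is at least $\sigma^3n^{-2}$ with high probability, up to logarithmic factors. The same holds for the Lyapunov equation, whose two coefficients carry the same noise. In both cases the power of $n$ is optimal. The proof rests on two-point bounds for eigenvector overlaps and resolvents which are uniform in the unperturbed matrix.
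\end{abstract}

\section{Introduction}

For $n\geq2$, let $G$ be an $n\times n$ Ginibre matrix, so that its entries are independent centered complex Gaussians of variance $1/n$. Given a deterministic matrix $A$ and $\sigma\in(0,1]$, we call $M=A+\sigma G$ a \emph{deformed Ginibre matrix}. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $|\cdot|$ for the length of a vector.

A basic fact of smoothed analysis is that $\|M^{-1}\|$ is typically at most of order $n/\sigma$, whatever $A$ may be \cite{SST,BKMS}. In this paper we look for the corresponding statement about the linear matrix equations of Sylvester and Lyapunov,
\[
XZ-ZY=W\qquad\text{and}\qquad XZ+ZX^*=W\,,
\]
in the unknown $Z$. The norm of the solution operator of the first equation is the reciprocal of the \emph{separation}
\[
\sep(X,Y)=\min_{\|Z\|_F=1}\|XZ-ZY\|_F\,,
\]
and the second equation is the case $Y=-X^*$. How small can the separation be once the coefficients have been perturbed at random?

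Suppose that $X=\sum_i\lambda_iP_i$ and $Y=\sum_j\mu_jQ_j$ are the spectral decompositions of two independent deformed Ginibre matrices. The solution is
\begin{equation}\label{eq:solution}
Z=\sum_{i,j}\frac{P_iWQ_j}{\lambda_i-\mu_j}\,.
\end{equation}
For Ginibre matrices the smallest denominator has order $1/n$, and a typical spectral projection has norm of order $\sqrt n$. A single term of \eqref{eq:solution} can therefore contribute $n^2$. In the other direction, Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} showed that the measure $\E\sum_i\|P_i\|^2\delta_{\lambda_i}$ has density at most $n^2/(\pi\sigma^2)$. With the triangle and Cauchy--Schwarz inequalities, this bounds the whole operator by $n^3\sigma^{-2}$, up to logarithms. That is the best power of $n$ we know how to extract from published estimates. To our knowledge the correct power has not been determined before, even when the unperturbed matrices vanish. We show that it is $2$.

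\subsection{Motivation}

The separation was introduced by Stewart \cite{St} in the perturbation theory of invariant subspaces, and it enters the standard error bounds for both equations \cite{Hi}. Varah \cite{Va} gave examples in which it is tiny although the two spectra are far apart. It is natural to ask how much of this ill-conditioning survives a small amount of noise.

The usual tools of smoothed analysis do not apply directly. The operator $Z\mapsto XZ-ZY$ acts on a space of dimension $n^2$ but depends on only $2n^2$ random variables. One cannot resample one of its columns while freezing the others, as is done by Sankar, Spielman and Teng \cite{SST}. The theory of conic condition numbers \cite{BCL} controls the distance from $(X,Y)$ to a pair with a common eigenvalue. That distance gives an upper bound on the separation, whereas we need a lower bound. Nevertheless, our results show that the operator obeys the same power law as a Ginibre matrix of dimension $n^2$, whose least singular value has order $n^{-2}$ \cite{Ed}.

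The question is also a test of what is known about non-orthogonal eigenvectors. To improve on the triangle inequality in \eqref{eq:solution}, one must show that the overlaps $\Tr P_i^*P_k$ decay as $\lambda_i$ and $\lambda_k$ move apart. For $A=0$ their mean was computed by Chalker and Mehlig \cite{CM}, who integrated out the Schur form one column at a time. Crawford and Rosenthal \cite{CR} developed this technique for traces of products of resolvents and their adjoints. Bourgade and Dubach \cite{BD} and Fyodorov \cite{F} found the law of $\|P_i\|$. For centered i.i.d.\ matrices, optimal decay of eigenvector overlaps was proved by Cipolloni, Erd\H{o}s and Xu \cite{CEX}.

Here $A$ is arbitrary, so we have no limiting spectrum or stability assumption to rely on. We also use triangular coordinates and resolvents, but we do not compute exactly. Instead we observe that splitting off one vector leaves a Gaussian matrix tilted by a sum of squared minors, and that the estimate of \cite{SST} survives every such tilt.

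\subsection{Some notation and the main results}

Throughout, $G$ and $G'$ are independent $n\times n$ Ginibre matrices. The letters $c,C$ denote positive absolute constants, which may change from line to line. Our first theorem concerns the Sylvester equation.

\begin{theorem}\label{T:1}
For all $n\times n$ matrices $A,B$ with $\|A\|,\|B\|\leq1$ and all $\sigma,\eps\in(0,1]$,
\[
\PP\Big(\sep(A+\sigma G,\,B+\sigma G')\leq\frac{\eps\sigma^3}{n^2}\Big)\leq C\eps^2\log^C\Big(\frac{en}{\sigma\eps}\Big)\,.
\]
In particular, the expectation of $1/\sep$ is at most $Cn^2\sigma^{-3}\log^C(en/\sigma)$.
\end{theorem}

The Lyapunov equation is singular as soon as one eigenvalue is purely imaginary. This is a single real condition, and accordingly the tail bound is linear in $\eps$.

\begin{theorem}\label{T:2}
Let $\|A\|\leq1$ and $\sigma,\eps\in(0,1]$, and put $M=A+\sigma G$. Then
\[
\PP\Big(\sep(M,-M^*)\leq\frac{\eps\sigma^3}{n^2}\Big)\leq C\eps\log^C\Big(\frac{en}{\sigma\eps}\Big)\,.
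\]
\end{theorem}

The last theorem shows that $n^2$ cannot be replaced by a smaller power in either statement.

\begin{theorem}\label{T:3}
For all sufficiently large $n$, each of the events $\{\sep(G,G')\leq n^{-2}\}$ and $\{\sep(G,-G^*)\leq n^{-2}\}$ has probability at least $(\log n)^{-C}$.
\end{theorem}

\begin{remark*}
We do not claim that the power of $\sigma$ or the logarithmic factors are optimal. The proofs use the fact that the noise is complex.
\end{remark*}

\section{Rewriting the solution operator}

Both equations can be written in terms of the Kronecker sum $\CS=X\otimes I+I\otimes Y$. We treat two cases in parallel.
\begin{itemize}
\item \emph{The Sylvester case}: $X=A+\sigma G$ and $Y=B+\sigma G'$, where $\|A\|,\|B\|\leq1$.
\item \emph{The Lyapunov case}: $X=A+\sigma G$ and $Y=\overline X+\zeta$, where $\|A\|\leq1$, $\zeta\in\C$ and $|\zeta|\leq1$.
\end{itemize}
The shift $\zeta$ is needed only for Theorem \ref{T:3}. In either case $X$ and $Y$ are deformed Ginibre matrices whose means have norm at most $2$. From now on $M$ denotes any such matrix. Set
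\[
v=\frac{\sigma^2}{n},\qquad h=\sqrt v,\qquad\tau=\frac\sigma n,\qquad L=10+\log\frac{n}{\sigma\eps},\qquad\delta=e^{-20L}.
\]
Note that $n\leq1/v$ and that $1/h,\,1/\tau,\,1/\eps\leq e^L$. We write $a\lesssim b$ for $a\leq CL^Cb$. The disc with center $z$ and radius $r$ is $D(z,r)$, and $D=D(0,2L)$.

\begin{proposition}\label{P:main}
The probability that $\|\CS^{-1}\|\geq\eps^{-1}(n/v^3)^{1/2}$ is $\lesssim\eps^2$ in the Sylvester case and $\lesssim\eps$ in the Lyapunov case.
\end{proposition}

We have $(n/v^3)^{1/2}=n^2/\sigma^3$ and $\|\CS^{-1}\|=1/\sep(X,-Y^T)$. Since $-G'^{\,T}$ is again a Ginibre matrix, the proposition contains Theorems \ref{T:1} and \ref{T:2}. It is proved in Section \ref{S:proof}.

\subsection{Triangular coordinates}

Almost surely $M=A+\sigma G$ has simple spectrum. Label its eigenvalues in a uniformly random order, and write
\[
M=\sum_i\lambda_iP_i,\qquad\kappa_i=\|P_i\|=\|P_i\|_F,\qquad R(z)=(M-z)^{-1}.
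\]
Let $M=UTU^*$ be the Schur form with $T_{ii}=\lambda_i$, the phases of the columns of $U$ being chosen uniformly. The Jacobian of this change of variables is a constant times $|\Delta(\lambda)|^2=\prod_{i<j}|\lambda_i-\lambda_j|^2$, see \cite[Appendix A.33]{Me}. So $(U,T)$ has density proportional to
\begin{equation}\label{eq:schur}
|\Delta(\lambda)|^2\exp\big(-\|T-U^*AU\|_F^2/v\big)
\end{equation}
with respect to Haar measure times Lebesgue measure.

We also use the first step of the triangulation on its own. Let $V$ be uniform among the unitary matrices whose first column is an eigenvector for $z=\lambda_1$. Then
\begin{equation}\label{eq:step}
V^*MV=\begin{pmatrix}z&t^*\\0&M'\end{pmatrix},
\end{equation}
and the Jacobian is a constant times $|\det(M'-z)|^2$. Given $(V,z,t)$, the density of $M'$ is thus proportional to $|\det(M'-z)|^2$ times a Gaussian density with independent entries of variance $v$.

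\subsection{Rewriting the far part using resolvents}

Write $X=\sum_i\lambda_iP_i$ and $Y=\sum_j\mu_jQ_j$. Fix a smooth function $\chi:\C\to[0,1]$ which equals $1$ on $D(0,1)$ and vanishes outside $D(0,2)$. Put $\varphi(\xi)=(1-\chi(\xi/h))/\xi$. Then $\CS^{-1}=\mathcal T_{\rm near}+\mathcal T_{\rm far}$, where
\begin{equation}\label{eq:split}
\mathcal T_{\rm near}=\sum_{i,j}\frac{\chi((\lambda_i+\mu_j)/h)}{\lambda_i+\mu_j}\,P_i\otimes Q_j,
\qquad
\mathcal T_{\rm far}=\sum_{i,j}\varphi(\lambda_i+\mu_j)\,P_i\otimes Q_j\,.
\end{equation}

Let $\theta:\C\to[0,1]$ be smooth, supported in $D$ and equal to $1$ on $D(0,L)$, with $|\nabla\theta|\leq C$. Define
\[
\psi(z,z')=\pi^{-2}\,\partial_{\bar z}\partial_{\bar z'}\big[\theta(z)\theta(z')\varphi(z+z')\big]\,.
\]
If $\|X\|,\|Y\|\leq L$, the Cauchy--Pompeiu formula in each variable gives
\begin{equation}\label{eq:far}
\mathcal T_{\rm far}=\int_{D^2}\psi(z,z')\,R_X(z)\otimes R_Y(z')\,\dd^2z\,\dd^2z'\,.
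\end{equation}
Since $\varphi$ is holomorphic outside $D(0,2h)$, we have $|\psi|\leq Ch^{-3}\ind_{|z+z'|\leq2h}+Ch^{-1}$. Hence
\begin{equation}\label{eq:psi}
\sup|\psi|\leq Ch^{-3},\qquad
\sup_z\int|\psi|\,\dd^2z'+\sup_{z'}\int|\psi|\,\dd^2z\lesssim h^{-1}.
\end{equation}
The near part will be controlled by correlations of eigenvectors, and the far part by correlations of resolvents.

\section{Eigenvector correlations via tilted Gaussian matrices}

\subsection{Tilted Gaussian matrices}

Call a random square matrix $N$ \emph{tilted Gaussian} if its density is proportional to
\[
\sum_a|p_a(N)|^2\,\exp\big(-\|N-N_0\|_F^2/v\big)\,.
\]
Here $N_0$ is arbitrary, and the $p_a$ are finitely many polynomials such that $g\mapsto p_a(N+gx^*)$ is complex affine for every matrix $N$ and vector $x$.

We need only one example. Let $J$ be a rectangular matrix which has $N$ plus a constant matrix as a submatrix, all its other entries being constant. Every minor of $J$ has the required property, by the formula for the determinant of a rank-one update. By the Cauchy--Binet formula, $\det(J^*J)$ is then an admissible weight.

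For the constant weight, part (1) of the next lemma is the complex version of an estimate from \cite{SST}. The passage from (1) to (2) follows \cite{BKMS}.

\begin{lemma}\label{L:tilt}
Let $N=\sum_k\nu_kP_k^N$ be tilted Gaussian and let $x$ be a unit vector.
\begin{enumerate}
\item[(1)] For $w\in\C$ and $u>0$, we have $\PP(|x^*(N-w)^{-1}|\geq u)\leq1/(vu^2)$.
\item[(2)] For measurable $f\geq0$, we have $\E\sum_k|x^*P_k^N|^2f(\nu_k)\leq(\pi v)^{-1}\int f(w)\,\dd^2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the restriction of $N$ to $x^\perp$. Let $\ell$ be a unit row vector annihilating $(N-w)x^\perp$, and let $g=Nx$. Then
\[
x^*(N-w)^{-1}=\frac{\ell}{\ell(g-wx)}\,.
\]
The conditional law of $g$ is Gaussian with covariance $vI$, weighted by a sum of squared moduli of affine functions. Put $\xi=\ell(g-N_0x)/\sqrt v$ and integrate out the coordinates of $g$ orthogonal to $\ell^*$. The density of $\xi$ is then a mixture of densities of the form
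\[
\frac{|\alpha\xi+\beta|^2}{|\alpha|^2+|\beta|^2}\,\frac{e^{-|\xi|^2}}{\pi}\leq\frac{(1+|\xi|^2)e^{-|\xi|^2}}{\pi}\leq\frac1\pi\,.
\]
So $\ell g$ has density at most $1/(\pi v)$, which proves (1).

For (2), we may assume that $f$ is continuous with compact support. Near $\nu_k$ we have $x^*(N-w)^{-1}=x^*P_k^N/(\nu_k-w)+O(1)$. Therefore
\[
\lim_{u\to\infty}u^2\int f(w)\,\ind_{|x^*(N-w)^{-1}|\geq u}\,\dd^2w=\pi\sum_k|x^*P_k^N|^2f(\nu_k)\,.
\]
Now apply (1) and Fatou's lemma.
\end{proof}

\subsection{From tilted matrices to the overlaps}

We also need to know that the eigenvalues do not crowd together, even after their law is weighted by an overlap. The following lemma is a form of the incompressibility of the two-dimensional Coulomb gas, for which see Lieb, Rougerie and Yngvason \cite{LRY} and Thoma \cite{Th}. A short proof is given in Appendix \ref{app}.

\begin{lemma}\label{L:gas}
Let $\lambda\in\C^m$ have density proportional to $|\Delta(\lambda)|^2|F(\lambda)|^2e^{-|\lambda|^2/v}$, where $F$ is entire and vector-valued, and not necessarily symmetric.
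\begin{enumerate}
\item[(1)] If $\mathcal N$ is the number of points $\lambda_i$ in a given disc of radius $h$, then $\E\mathcal N^k\leq(2k)^k$ for every integer $k\geq10$.
\item[(2)] The measures $\E\sum_i\delta_{\lambda_i}$ and $\E\sum_{i\neq j}\delta_{(\lambda_i,\lambda_j)}$ have densities at most $C/v$ and $C/v^2$.
\end{enumerate}
\end{lemma}

Given nonnegative weights $\Omega_{i_1,\dots,i_r}$ depending on $M$, their \emph{intensity} is the density of the measure
\[
\E\Big[\ind_{\|M\|\leq L}\sum_{i_1,\dots,i_r\ \text{distinct}}\Omega_{i_1,\dots,i_r}\,\delta_{(\lambda_{i_1},\dots,\lambda_{i_r})}\Big]\,.
\]
Its first two arguments are denoted by $z$ and $w$.

\begin{proposition}\label{P:overlap}
The following bounds hold.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|l}
&weight&indices&intensity $\lesssim$\\\hline
\textup{(a)}&$1$&$i$&$v^{-1}$\\
\textup{(b)}&$1$&$i,j$&$v^{-2}$\\
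\textup{(c)}&$\kappa_i^2$&$i$&$nv^{-1}$\\
\textup{(d)}&$\kappa_i^2$&$i,j$&$nv^{-2}$\\
\textup{(e)}&$\kappa_i^2\kappa_k^2$&$i,k$&$nv^{-2}(n+|z-w|^{-2})$\\
\textup{(f)}&$\|P_i^*P_k\|_F^2$&$i,k$&$nv^{-2}|z-w|^{-2}$\\
\textup{(g)}&$\|P_i^*P_k\|_F^2$&$i,k,j,l$&$nv^{-4}|z-w|^{-2}$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Since the labelling is random, each sum may be replaced by a multiple of the term with indices $1,\dots,r$. We prove the bounds with $\ind_{\|M\|\leq L}$ replaced by the larger indicator $\ind_{|t|\leq L}$, where $t$ is as in \eqref{eq:step}. Note that $|t|^2=\sum_{j>1}|T_{1j}|^2$ does not involve the diagonal of $T$.

Summing Lemma \ref{L:tilt}(2), with $N=M$, over an orthonormal basis of vectors $x$ gives (c).

In the basis \eqref{eq:step}, the spectral projections are
\[
P_1=\begin{pmatrix}1&t^*(z-M')^{-1}\\0&0\end{pmatrix},\qquad
P_k=\begin{pmatrix}0&t^*P_k'/(\lambda_k-z)\\0&P_k'\end{pmatrix}\quad(k\geq2),
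\]
where the $P_k'$ are those of $M'$. Consequently
\begin{gather}
\kappa_1^2\,|\det(M'-z)|^2=\det\big((M'-z)^*(M'-z)+tt^*\big)\,,\label{eq:gram}\\
\|P_1^*P_k\|_F^2=\kappa_1^2\,\frac{|t^*P_k'|^2}{|\lambda_k-z|^2}\,,\qquad
\kappa_k^2=\|P_k'\|_F^2+\frac{|t^*P_k'|^2}{|\lambda_k-z|^2}\,.\label{eq:pk}
\end{gather}
The right side of \eqref{eq:gram} is $\det(J^*J)$, where $J$ is $M'-z$ with the row $t^*$ appended. Under the measure $n\kappa_1^2\,\dd\PP$, the matrix $M'$ is therefore tilted Gaussian given $(V,z,t)$. The marginal density of $z$ under this measure is bounded by (c). Inserting \eqref{eq:pk} and applying Lemma \ref{L:tilt}(2) to $M'$ proves (e) and (f).

For the other bounds we use \eqref{eq:schur}, and condition on $U$ and on the strictly upper triangular part of $T$. The Gaussian factor is $e^{-|\lambda|^2/v}$ times the squared modulus of the exponential of an affine function of $\lambda$. Thus Lemma \ref{L:gas} applies to the eigenvalues of $M$, and gives (a) and (b).

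By \eqref{eq:gram}, the product $\kappa_1^2\prod_{j\geq2}|\lambda_j-\lambda_1|^2$ is a sum of squared moduli of polynomials in $\lambda$. So if we weight by $\kappa_1^2$ and also condition on $\lambda_1$, Lemma \ref{L:gas} applies to $(\lambda_2,\dots,\lambda_n)$. Hence (c) implies (d). Finally,
\[
\|P_1^*P_2\|_F^2=\kappa_1^2\,\|P_2'\|_F^2\,\frac{|T_{12}|^2}{|\lambda_1-\lambda_2|^2}\,,
\]
and \eqref{eq:gram} applied to $M'$ shows that $\|P_2'\|_F^2\prod_{j\geq3}|\lambda_j-\lambda_2|^2$ is such a sum as well. If we weight by $\|P_1^*P_2\|_F^2$ and also condition on $\lambda_1,\lambda_2$, Lemma \ref{L:gas} applies to $(\lambda_3,\dots,\lambda_n)$. Hence (f) implies (g).
\end{proof}

\section{Correlations of resolvents}

Let $s_1(z)\leq\dots\leq s_n(z)$ be the singular values of $M-z$. We use the known bound
\begin{equation}\label{eq:szarek}
\PP\big(s_j(z)\leq u\tau j\big)\leq(C_0u)^{2j^2},\qquad u>0,\quad1\leq j\leq n,
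\end{equation}
where $C_0$ is absolute. For a centered matrix it is due to Szarek \cite[Theorem 1.2]{Sz}. It extends to any mean by \'Sniady's comparison theorem \cite{Sn}, according to which the singular values of $M-z$ stochastically dominate those of $\sigma G$. The two results are combined in the same way in \cite{BGKS}.

\subsection{Key proposition}

The resolvent just fails to have a second moment, so we truncate it. Call $z\in D$ \emph{good} if
\[
\|M\|\leq L,\qquad s_1(z)\geq\delta,\qquad s_j(z)\geq\frac{\tau j}{e^2C_0}\quad\text{for all }j\geq L\,.
\]
Let $\widetilde R(z)=R(z)$ if $z$ is good, and $\widetilde R(z)=0$ otherwise. Define
\[
K(z,w)=\Tr\widetilde R(w)^*\widetilde R(z)\,.
\]

The truncation costs very little. By \eqref{eq:szarek}, the conditions on the singular values fail with probability at most $Ce^{-38L}$. The same bound gives $\E[\|R(z)\|\ind_{\mathcal B}]\leq C\tau^{-1}\PP(\mathcal B)^{1/2}$ for every event $\mathcal B$. Thus
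\begin{equation}\label{eq:trunc}
\E\|R(z)\|\leq Ce^L,\qquad\E\big[\ind_{\|M\|\leq L}\|R(z)-\widetilde R(z)\|\big]\leq Ce^{-18L}.
\end{equation}

\begin{proposition}\label{P:key}
For distinct $z,w\in D$ we have $\E|K(z,w)|^2\lesssim nv^{-2}|z-w|^{-2}$. Moreover,
\begin{equation}\label{eq:K}
\E\int_{D^2}|K(z,w)|^2\,\dd^2z\,\dd^2w\lesssim nv^{-2}.
\end{equation}
\end{proposition}

Fix $z\neq w$ in $D$. Write $\rho=|z-w|$ and $H=(M-z)^*(M-z)$, and let $\Gamma_\eta=(H+\eta^2)^{-1}$ for $\eta>0$. The main step is the next lemma. It says that $R(w)^*$ amplifies an approximate null vector of $M-z$ at most $1/\rho$ times more than Lemma \ref{L:tilt} allows for a deterministic vector.

\begin{lemma}\label{L:gibbs}
Let $\mathcal A_\eta$ be the event that $w$ is good and $\Tr\Gamma_\eta\geq400n/\rho^2$. Then
\[
\E\big[\ind_{\mathcal A_\eta}\Tr R(w)^*\Gamma_\eta R(w)\big]\lesssim\frac{\E\Tr\Gamma_\eta}{v\rho^2}\,.
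\]
\end{lemma}

We first show how the proposition follows from it.

\subsection{Proof of Proposition \ref{P:key}}

By \eqref{eq:szarek}, $\E s_j^{-2}\leq C(\tau j)^{-2}$ for $j\geq2$, and $\E(s_1^2+\delta^2)^{-1}\lesssim\tau^{-2}$. For $\eta\geq\delta$ it follows that
\begin{equation}\label{eq:trace}
\E\Tr\Gamma_\eta\lesssim\sum_{j\geq1}\min\{\eta^{-2},(\tau j)^{-2}\}\lesssim\frac1{\tau(\tau+\eta)}\,.
\end{equation}
The same estimate at the point $w$, with $\eta=\delta$, gives $\E\|\widetilde R(w)\|_F^2\lesssim\tau^{-2}$.

Suppose that $z$ and $w$ are good. The spectrum of $H^{1/2}$ lies in $[\delta,3L]$. For $\eta\in\{\delta,2\delta,4\delta,\dots\}$, let $\Pi_\eta$ be its spectral projection onto $[\eta,2\eta)$. Then $K(z,w)$ is a sum of at most $CL$ terms
\[
K_\eta=\Tr R(w)^*\Pi_\eta R(z)\,.
\]
We set $K_\eta=0$ if $z$ or $w$ is not good.

Since $z$ is good, the rank $n_\eta$ of $\Pi_\eta$ satisfies $n_\eta\lesssim1+\eta/\tau$. We also have $\Pi_\eta\leq5\eta^2\Gamma_\eta$ and
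\[
\|\Pi_\eta R(z)\|_F^2=\Tr\Pi_\eta H^{-1}\leq\min\{n_\eta\eta^{-2},\,2\Tr\Gamma_\eta\}\,.
\]
The Cauchy--Schwarz inequality therefore gives two bounds:
\[
|K_\eta|^2\leq5n_\eta\Tr R(w)^*\Gamma_\eta R(w),\qquad
|K_\eta|^2\leq2\|R(w)\|_F^2\Tr\Gamma_\eta\,.
\]
Use the first on $\mathcal A_\eta$ and the second on its complement. By Lemma \ref{L:gibbs} and \eqref{eq:trace},
\[
\E|K_\eta|^2\lesssim\frac{1+\eta/\tau}{v\rho^2\,\tau(\tau+\eta)}+\frac{n}{\rho^2\tau^2}\lesssim\frac{1}{v\tau^2\rho^2}=\frac{n}{v^2\rho^2}\,.
\]
Summing over $\eta$ proves the pointwise bound. To obtain \eqref{eq:K}, integrate it over $\rho\geq\delta^2$, and use $|K|\leq n\delta^{-2}$ where $\rho<\delta^2$. \qed

\subsection{Proof of Lemma \ref{L:gibbs}}

Given $M$, let $q$ be a centered complex Gaussian vector with covariance $\Gamma_\eta$. The pair $(M,q)$ has density proportional to
\begin{equation}\label{eq:joint}
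\exp\big(-\|M-A\|_F^2/v\big)\,\det(H+\eta^2)\,\exp\big(-|(M-z)q|^2-\eta^2|q|^2\big)\,.
\end{equation}
We estimate $|R(w)^*q|^2$ by conditioning in two different ways.

First condition on $q$ and on $y=(M-w)q$. This fixes the last factor of \eqref{eq:joint}. Choose an orthonormal basis of the domain which begins with $q/|q|$, and one of the range which begins with $y/|y|$. In these bases
\[
M-w=\begin{pmatrix}\alpha&t^*\\0&N\end{pmatrix},\qquad\alpha=\frac{|y|}{|q|}\,,
\]
and inverting this matrix gives
\[
|R(w)^*q|^2=\alpha^{-2}|q|^2\big(1+|t^*N^{-1}|^2\big)\,.
\]
Condition on $t$ as well. We have $\det(H+\eta^2)=\det(J^*J)$, where $J$ consists of $M-z$ stacked on top of $\eta I$. In the chosen bases, $M-z$ differs from $M-w$ by a fixed matrix. So $N$ is tilted Gaussian.

If $w$ is good, then $|t|\leq3L$ and $\|N^{-1}\|\leq1/\delta$. By Lemma \ref{L:tilt}(1), for a unit vector $x$ parallel to $t$, the conditional expectation of $\min\{|x^*N^{-1}|^2,\delta^{-2}\}$ is at most
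\[
\int_0^{\delta^{-2}}\min\{1,(vu)^{-1}\}\,\dd u\lesssim v^{-1}.
\]
Therefore
\begin{equation}\label{eq:upper}
\E\big[\ind_{w\text{ good}}\,\ind_{\alpha\geq\rho/2}\,|R(w)^*q|^2\big]\lesssim\frac{\E|q|^2}{v\rho^2}=\frac{\E\Tr\Gamma_\eta}{v\rho^2}\,.
\end{equation}

Now condition on $M$ instead. A positive definite quadratic form $\mathcal Q$ in $q$ is a sum of independent exponential variables, with means $a_j$, say. For $u>0$, the exponential Markov inequality gives
\[
\PP(\mathcal Q\leq u\,\E\mathcal Q)\leq e\prod_j\Big(1+\frac{a_j}{u\,\E\mathcal Q}\Big)^{-1}\leq eu\,.
\]
Also, $|(M-z)q|^2$ has conditional mean $\Tr H\Gamma_\eta\leq n$. So with conditional probability at least $1-2e/20-1/5>1/2$, we have simultaneously
\[
|q|^2\geq\tfrac1{20}\Tr\Gamma_\eta,\qquad
|R(w)^*q|^2\geq\tfrac1{20}\Tr R(w)^*\Gamma_\eta R(w),\qquad
|(M-z)q|^2\leq5n\,.
\]
On $\mathcal A_\eta$, the first and third inequalities imply $|(M-z)q|\leq\rho|q|/2$, and hence $\alpha\geq\rho/2$. The left side of \eqref{eq:upper} is thus at least $\frac1{40}\E[\ind_{\mathcal A_\eta}\Tr R(w)^*\Gamma_\eta R(w)]$. \qed

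\section{Proof of the main theorems}\label{S:proof}

\subsection{A typical event}

Let $\CE$ be the event that $|\lambda_i+\mu_j|\geq\delta$ for all $i,j$, and that each of $M=X$ and $M=Y$ satisfies the following:
\begin{enumerate}
\item[(i)] $\|M\|\leq L$, and its eigenvalues are at mutual distance at least $\delta$;
\item[(ii)] every disc of radius $2h$ contains at most $CL$ of its eigenvalues;
\item[(iii)] $\int_D\|R\|\,\dd^2z\leq e^{3L}$ and $\int_D\|R-\widetilde R\|\,\dd^2z\leq e^{-16L}$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:event}
\PP(\CE^c)\lesssim e^{-2L}\leq\eps^2.
\end{equation}

The norm bound follows from the standard estimate $\PP(\|G\|>2\sqrt2+u)\leq2e^{-nu^2}$, see \cite{BKMS}. On the event that it holds, Proposition \ref{P:overlap}(a),(b) show that the conditions involving $\delta$ fail with probability $\lesssim\delta^2v^{-2}+\delta v^{-1}$. The last term comes from $i=j$ in the Lyapunov case. For (ii), cover $D(0,L)$ by $\lesssim e^{2L}$ discs of radius $h$ centered on a square grid of mesh $h$. By \eqref{eq:schur} we may apply Lemma \ref{L:gas}(1), with $k=\lceil10L\rceil$. Each disc then contains more than $2ek$ eigenvalues with probability at most $e^{-10L}$. Finally, (iii) follows from \eqref{eq:trunc} and Markov's inequality. This proves \eqref{eq:event}.

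\subsection{The far part}

Let $\widetilde{\mathcal T}$ be the integral \eqref{eq:far} with both resolvents truncated. By \eqref{eq:psi} and (iii), $\|\mathcal T_{\rm far}-\widetilde{\mathcal T}\|\leq C$ on $\CE$. Moreover,
\[
\|\widetilde{\mathcal T}\|_F^2=\int_{D^4}\psi(z,z')\overline{\psi(w,w')}\,K_X(z,w)K_Y(z',w')
\lesssim h^{-2}\int_{D^2}\big(|K_X|^2+|K_Y|^2\big)\,,
\]
where we used $2|K_XK_Y|\leq|K_X|^2+|K_Y|^2$ and \eqref{eq:psi}. This step does not require $X$ and $Y$ to be independent. Since $h^2=v$, Proposition \ref{P:key} gives, in both cases,
\begin{equation}\label{eq:farbound}
\E\big[\ind_\CE\|\mathcal T_{\rm far}\|^2\big]\lesssim nv^{-3}.
\end{equation}

\subsection{The near part}

Let $a(\xi)=|\xi|^{-1}\ind_{\delta\leq|\xi|\leq2h}$ and $a_{ij}=a(\lambda_i+\mu_j)$. We have
\begin{equation}\label{eq:a}
\int a\,\dd^2\xi\leq4\pi h,\qquad\int a^2\,\dd^2\xi\lesssim1\,.
\end{equation}
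On $\CE$, the coefficient of $P_i\otimes Q_j$ in $\mathcal T_{\rm near}$ has modulus at most $a_{ij}$.

Say that two pairs $(i,j)$ and $(k,l)$ \emph{meet} if they involve a common eigenvalue. In the Sylvester case this means $i=k$ or $j=l$. In the Lyapunov case, where $\mu_j=\overline{\lambda_j}+\zeta$ and $Q_j=\overline{P_j}$, it means $\{i,j\}\cap\{k,l\}\neq\emptyset$. By (ii), each pair meets at most $CL$ pairs with $a_{kl}\neq0$.

For a set $\mathcal P$ of pairs, let $\mathcal T_{\mathcal P}$ be the corresponding part of $\mathcal T_{\rm near}$. Expand $\|\mathcal T_{\mathcal P}\|_F^2$ as a sum of inner products. For pairs which meet, use the Cauchy--Schwarz inequality. For the others, use $|\Tr P_i^*P_k|\leq\|P_i^*P_k\|_F$, which holds because this matrix has rank at most one. On $\CE$ we obtain
\begin{equation}\label{eq:expand}
\|\mathcal T_{\mathcal P}\|_F^2\leq CL\sum_{(i,j)\in\mathcal P}a_{ij}^2\|P_i\|^2\|Q_j\|^2
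+\sum_{\substack{(i,j),(k,l)\\\text{not meeting}}}a_{ij}a_{kl}\big(\|P_i^*P_k\|_F^2+\|Q_j^*Q_l\|_F^2\big)\,.
\end{equation}

Consider the second sum. For the weight $\|P_i^*P_k\|_F^2$, the four eigenvalues have joint intensity $\lesssim nv^{-4}|z-w|^{-2}$. In the Sylvester case this follows from independence and Proposition \ref{P:overlap}(b),(f). In the Lyapunov case the four indices are distinct, and it is (g). Integrating over $\mu_j$ and $\mu_l$ gives a factor $Ch^2$, by \eqref{eq:a}. The integral of $|z-w|^{-2}$ over the part of $D^2$ where $|z-w|\geq\delta$ is $\lesssim1$. The other weight is treated symmetrically. Hence the expectation of the second sum on $\CE$ is $\lesssim nv^{-4}h^2=nv^{-3}$.

\emph{The Sylvester case.} Let $\mathcal P$ consist of all pairs. By independence, (c) and \eqref{eq:a}, the first sum in \eqref{eq:expand} has expectation $\lesssim n^2v^{-2}\leq nv^{-3}$ on $\CE$. Together with \eqref{eq:farbound}, this gives
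\[
\E\big[\ind_\CE\|\CS^{-1}\|^2\big]\lesssim nv^{-3}.
\]
Markov's inequality and \eqref{eq:event} prove Proposition \ref{P:main} in this case.

\emph{The Lyapunov case.} Let $\mathcal P=\{(i,j):|\lambda_i-\lambda_j|>h\}$. On this set the bound (e) is $\lesssim nv^{-3}$. So \eqref{eq:a} and \eqref{eq:expand} give
\begin{equation}\label{eq:P}
\E\big[\ind_\CE\|\mathcal T_{\mathcal P}\|_F^2\big]\lesssim nv^{-3}.
\end{equation}
For the remaining pairs the triangle inequality suffices:
\[
\|\mathcal T_{\mathcal P^c}\|\leq\sum_ia_{ii}\kappa_i^2+\sum_{\substack{i\neq j\\|\lambda_i-\lambda_j|\leq h}}a_{ij}(\kappa_i^2+\kappa_j^2)\qquad\text{on }\CE.
\]
By (c) and (d),
\[
\E\big[\ind_\CE\|\mathcal T_{\mathcal P^c}\|\big]\lesssim\frac nv\int_Da(2\re z+\zeta)\,\dd^2z
+\frac n{v^2}\int_{D^2}a(z+\bar w+\zeta)\ind_{|z-w|\leq h}\,\dd^2z\,\dd^2w\,.
\]
The first integrand is at most $\min\{\delta^{-1},|2\re z+\re\zeta|^{-1}\}$, so its integral is $\lesssim1$. In the second integral, $z$ is confined to the strip $|2\re z+\re\zeta|\leq3h$, so by \eqref{eq:a} it is $\lesssim h^2=v$. Thus
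\[
\E\big[\ind_\CE\|\mathcal T_{\mathcal P^c}\|\big]\lesssim n/v\leq(n/v^3)^{1/2}.
\]
Apply Markov's inequality to this bound, to \eqref{eq:farbound} and to \eqref{eq:P}, and add \eqref{eq:event}. This completes the proof of Proposition \ref{P:main}, and hence of Theorems \ref{T:1} and \ref{T:2}. \qed

\subsection{Proof of Theorem \ref{T:3}}

Take $\sigma=1$ and $X=G$. Let $Y=G'$ in the Sylvester case and $Y=\overline G$ in the Lyapunov case. Put $\Psi(\zeta)=(\CS+\zeta)^{-1}$. We must show that $\|\Psi(0)\|\geq n^2$ with probability at least $(\log n)^{-C}$. We first find a pole of $\Psi$ near the origin with a large residue. We then move it closer by translating $G$.

Two facts about the Ginibre ensemble are needed. Its eigenvalues form a determinantal process, whose correlation functions satisfy $\varrho_1\leq n/\pi$ and $\varrho_2(z,w)\leq\varrho_1(z)\varrho_1(w)$, with $\varrho_1\geq cn$ on $D(0,1/2)$ \cite{Me}. Moreover, given $\lambda_1=z$, the variable $\kappa_1^2/(n(1-|z|^2))$ converges in law to the reciprocal of a Gamma$(2)$ variable, uniformly for $|z|\leq1/2$ \cite[Theorem 1.1]{BD}. Call $\lambda_i$ \emph{sensitive} if $\kappa_i^2\geq n/4$. For large $n$, the sensitive eigenvalues therefore have density at least $cn$ on $D(0,1/2)$.

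Let $d=c_0/n$, where $c_0$ is a small constant. Let $\mathcal Z$ count the pairs with $|\lambda_i+\mu_j|<4d$. Let $\mathcal Z_1$ count the pairs of sensitive eigenvalues with $|\lambda_i+\mu_j|\leq d$. In the Lyapunov case, both counts are restricted to $i=j$. The facts above give
\begin{align*}
\E\mathcal Z_1&\geq cc_0^2,&\E\mathcal Z(\mathcal Z-1)&\leq Cc_0^4&&\text{in the Sylvester case},\\
\E\mathcal Z_1&\geq cc_0,&\E\mathcal Z(\mathcal Z-1)&\leq Cc_0^2+o(1)&&\text{in the Lyapunov case}.
\end{align*}
The term $o(1)$ accounts for eigenvalues outside $D(0,4)$. In the Lyapunov case, moreover, a pair $i\neq j$ with $|\lambda_i+\mu_j|<4d$ exists with probability at most $Cc_0^2$. Now $\ind_{\mathcal Z=\mathcal Z_1=1}\geq\mathcal Z_1-\mathcal Z(\mathcal Z-1)$. Fixing $c_0$ small enough, we find that with probability at least some $c_1>0$:
\begin{quote}
$\Psi$ has exactly one pole $\zeta_0$ in $D(0,4d)$. It is simple, it satisfies $|\zeta_0|\leq d$, and its residue has norm at least $n/4$. In the Lyapunov case $\zeta_0$ is real.
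\end{quote}

Integrating the tail bound of Proposition \ref{P:main} gives $\E\|\Psi(\zeta)\|^{1/2}\leq n(\log n)^C$ for $|\zeta|\leq1$. Also, $\Tr G$ is a standard complex Gaussian. So for a suitable $\Lambda=(\log n)^{C}$, there is an event $\mathcal F$ of probability at least $c_1/2$ on which the statement above holds, $|\Tr G|\leq C$, and the average of $\|\Psi\|^{1/2}$ over $D(0,4d)$ is at most $n\sqrt\Lambda$.

On $\mathcal F$, the function $g(\zeta)=(\zeta-\zeta_0)\Psi(\zeta)$ is holomorphic in $D(0,4d)$, and $\|g(\zeta_0)\|\geq n/4$. Since $\|g\|^{1/2}$ is subharmonic, $\|g\|\leq C\Lambda n$ on $D(\zeta_0,d)$. By the Schwarz lemma, $\|g\|\geq n/8$ on $D(\zeta_0,cd/\Lambda)$. For large $n$ we conclude that on $\mathcal F$,
\begin{equation}\label{eq:large}
\|\Psi(\zeta)\|\geq n^2\qquad\text{whenever }0<|\zeta-\zeta_0|<cd/\Lambda\,.
\end{equation}

In the Sylvester case, $\CS+\zeta$ is obtained by replacing $G$ with $G+\zeta$. In the Lyapunov case, for real $\zeta$, it is obtained by replacing $G$ with $G+\zeta/2$. Replacing $G$ with $G+\xi$ multiplies the Gaussian density by $\exp(-2n\re(\bar\xi\Tr G)-n^2|\xi|^2)$. On $\mathcal F$, for $|\xi|\leq2d$, this factor is at least $c$. Hence
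\[
\PP\big(\|\Psi(0)\|\geq n^2\big)\geq c\,\PP\big(\mathcal F,\ \|\Psi(\zeta)\|\geq n^2\big)
\]
for $\zeta\in D(0,2d)$ in the Sylvester case, and for $\zeta\in[-2d,2d]$ in the Lyapunov case. Averaging over these $\zeta$ and using \eqref{eq:large}, we see that the left side is at least $c\Lambda^{-2}$. \qed

\appendix
\section{Proof of Lemma \ref{L:gas}}\label{app}

By scaling, assume $v=h=1$. The class of densities in the lemma is preserved when all the points are translated by the same amount. Let $\mathcal N(z,r)$ be the number of points in $D(z,r)$, and let
\[
b_k=\sup_z\big(\E\,\mathcal N(z,1)^k\big)^{1/k}\leq m\,.
\]

Fix $k$ distinct indices and freeze the other coordinates. As a function of the chosen coordinates, $\Delta F$ vanishes at the origin to order at least $k(k-1)/2$. Monomials are orthogonal on polydiscs, so
\[
\int_{D(0,1)^k}|\Delta F|^2\leq2^{-k(k+1)}\int_{D(0,2)^k}|\Delta F|^2\,.
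\]
On the larger polydisc, the Gaussian factor of the chosen coordinates lies between $e^{-4k}$ and $1$. Integrate over the frozen coordinates and sum over all ordered choices of indices. Since a set of $\mathcal N$ points contains at least $(\mathcal N-k)_+^k$ ordered $k$-tuples of distinct points, we get
\[
\E\big(\mathcal N(0,1)-k\big)_+^k\leq\big(e^42^{-k-1}\big)^k\,\E\,\mathcal N(0,2)^k\,.
\]
The same holds at every center. A disc of radius $2$ is covered by nine unit discs, so Minkowski's inequality gives $b_k\leq k+9e^42^{-k-1}b_k$. For $k\geq10$ the last coefficient is less than $1/2$. Thus $b_k\leq2k$, which is (1).

Let $p$ be the density of $\lambda$. As a function of $\lambda_i$, the product $p(\lambda)e^{|\lambda_i-z|^2}$ is the squared length of an entire function, and is therefore subharmonic. Consequently
\[
p|_{\lambda_i=z}\leq\frac e\pi\int_{D(z,1)}p\,\dd^2\lambda_i\,.
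\]
Apply this in one or two coordinates, integrate over the others and sum over the indices. The two densities in (2) are then at most $C\,\E\mathcal N(z,1)$ and $C\,\E[\mathcal N(z,1)\mathcal N(w,1)]$. Both are bounded by an absolute constant, by (1). \qed

\end{document}
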